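\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\dd}{\partial}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\gr}{\operatorname{gr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{theorem}

\title[Koszul cycles with trivial products]{Koszul cycles with trivial products\\ and the vanishing of maps of Tor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D07, 13D02, 16S37}
\keywords{Koszul homology, Tate resolution, Koszul algebra}

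\begin{document}

\begin{abstract}
Let $(R,\fm,k)$ be a local ring. Croll et al.\ showed that two conditions on products in the Koszul complex of $R$ force maps $\Tor^R(\fm^s,k)\to\Tor^R(\fm^b,k)$ to vanish. We give one short proof of both of their main theorems. It consists of a change of basis in the Tate resolution, an induction on leading terms, and the comparison theorem. The proof does not need $R$ to be artinian, and so it also removes the hypothesis $R_{\geqslant3}=0$ from their criterion for a graded algebra to be Koszul.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(R,\fm,k)$ be a commutative Noetherian local ring, with Koszul complex $K$. Since the work of Golod \cite{Golod} and of Levin and Avramov \cite{LA}, products of cycles in $K$ have been used to control the minimal free resolution of $k$. One form of such control is the vanishing of the map
\[
\nu_{s,b}\colon \Tor^R_*(\fm^s,k)\longrightarrow \Tor^R_*(\fm^b,k)
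\]
induced by an inclusion $\fm^s\subseteq\fm^b$. For suitable $s$ and $b$ this vanishing yields Golod homomorphisms, rational Poincar\'e series and, for graded rings, the Koszul property.

Croll, Dellaca, Gupta, Hoffmeier, Mukundan, Rangel Tracy, \c Sega, Sosa and Thompson proved two main theorems in this direction, by separate arguments. In \cite[Theorem 3.1]{C} the ring is artinian, and the cycles in $\fm^sK$ are generated, up to boundaries, by a finite set of cycles with trivial products. In \cite[Theorem 4.2]{C} they are generated by one cycle of odd degree. Both hypotheses are instances of the following condition on a set $S$ of homogeneous cycles in $\fm K$, where $Z(-)$ denotes cycles:
\begin{itemize}
\item[$\cC_{s,b}$:] One has $zz'=0$ for all $z,z'\in S$, and
\[
Z(\fm^sK)\subseteq \dd(\fm^{s-1}K)+\sum_{z\in S}Z(\fm^bK)\,z .
\]
\end{itemize}
Theorem \ref{main} states that $\cC_{s,b}$ implies $\nu_{s,b}=0$ whenever $1\le s-b<v(R)$, where $v(R)$ is the order of the defining ideal of $R$. The two theorems of \cite{C} are recovered in full as Corollaries \ref{cor-set} and \ref{cor-one}.

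The only earlier proof of \cite[Theorem 3.1]{C} that we know is the original one. It first decomposes the Tate resolution $\cA$ in terms of an auxiliary subalgebra \cite[Lemmas 2.4, 2.7, Proposition 2.8]{C}. It then chooses elements of $\cA$ indexed by words in $S$, and moves a cycle through a doubly indexed family of submodules built from them. The proof given here is simpler for two reasons. First, in Section \ref{sec-basis} we correct a $K$-basis of $\cA$ degree by degree. Since the basis elements of lower degree are already corrected, all coefficients can be treated at once, and no subalgebra is needed. Second, in Section \ref{sec-main} we adjoin the words to $\cA$ \emph{freely}. A cycle then has well-defined leading coefficients. These are cycles of $K$, and $\cC_{s,b}$ is exactly what is needed to remove them. Nothing is lost by enlarging $\cA$, because the comparison theorem maps the larger complex back to it. The same induction proves \cite[Theorem 4.2]{C}, and the passage from that theorem to $\Tor^R$ no longer needs a case distinction or the lemma of Levin recalled in \cite[4.3]{C}.

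Several ingredients come from earlier work. The complex of words is Golod's construction \cite{Golod}, applied to the set $S$, and the use of words in this problem is due to \cite{C}. Lemma \ref{basis} is a variant of \cite[Proposition 2.8]{C}, which was in turn inspired by \cite{LA}. Removing leading terms when a single variable is adjoined is the method of \cite[Theorem 4.2]{C}, and it is also used by Gupta \cite[Theorem I]{Gupta}. Cycles with trivial products appear as well in a recent criterion for Golod homomorphisms \cite[Appendix]{D+}.

In Section \ref{sec-graded} we deduce the criteria for Koszulness in \cite[Theorem 6.1]{C}, without the assumption $R_{\geqslant3}=0$ made in one of them. A different criterion in terms of Koszul homology is due to Myers \cite{Myers}; see also the survey \cite{Diethorn}.

\section{Background}

This section fixes notation and recalls the two standard facts used in the proof. Elements of graded objects are homogeneous, and $|a|$ is the homological degree of $a$. DG algebras are non-negatively graded and strictly graded-commutative. We set $\fm^j=R$ for $j\le0$.

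\begin{chunk}\label{tate}
\textit{The Tate resolution.}
Let $K$ be the Koszul complex on a minimal generating set $x_1,\dots,x_n$ of $\fm$. Tate's construction \cite{Tate} gives a free resolution $\cA$ of $k$ over $R$, with $\cA_0=R$, which is a DG algebra containing $K$ and is free as a graded $K$-module. By a theorem of Gulliksen and Schoeller it can be chosen with $\dd(\cA)\subseteq\fm\cA$; see \cite[6.2.1, 6.3.1, 6.3.5]{Avr}. The map $\nu_{s,b}$ is the map $\HH(\fm^s\cA)\to\HH(\fm^b\cA)$ induced by inclusion.
\end{chunk}

\begin{chunk}\label{order}
\textit{The order of the relations.}
Write $\widehat R=Q/I$ with $(Q,\fn)$ regular local and $I\subseteq\fn^2$, and set $v(R)=\sup\{j\mid I\subseteq\fn^j\}$. Thus $v(R)\ge2$. If $1\le j\le v(R)-2$, then
\begin{equation}\label{exact}
c\in\fm^jK\ \text{ and }\ \dd(c)\in\fm^{j+2}K
\quad\Longrightarrow\quad c\in\dd(K)+\fm^{j+1}K .
\end{equation}
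Indeed, $\gr_\fm(R)$ agrees with the polynomial ring $\gr_\fn(Q)$ in degrees at most $j+1$. The class of $c$ in $\fm^jK/\fm^{j+1}K$ is therefore a cycle in the Koszul complex on the variables of that polynomial ring. This complex resolves $k$, so the class is a boundary. The same argument with $j=0$ shows that cycles of $K$ of positive degree lie in $\fm K$.
\end{chunk}

\section{A basis of the Tate resolution}\label{sec-basis}

The following lemma is the only step of the proof that involves $v(R)$. For $t=1$, which is the case needed for Corollary \ref{cor-one} and Section \ref{sec-graded}, it just says that $\cA$ is minimal.

\begin{lemma}\label{basis}
If $1\le t<v(R)$, then $\cA$ has a $K$-basis $E$ with $\dd(E)\subseteq\fm^t\cA$.
\end{lemma}

\begin{proof}
We take any $K$-basis and correct it by induction on the degree. Let $a$ be a basis element, and assume $\dd(e)\in\fm^t\cA$ for all basis elements $e$ with $|e|<|a|$. Suppose that $\dd(a)\in\fm^j\cA$ with $1\le j<t$, and write $\dd(a)=\sum c_ee$ with $c_e\in\fm^jK$ and $|e|<|a|$. From $\dd^2(a)=0$ we get
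\[
\sum\dd(c_e)e=\sum\pm c_e\dd(e)\in\fm^{j+t}\cA\subseteq\fm^{j+2}\cA ,
\]
so $\dd(c_e)\in\fm^{j+2}K$ for each $e$. By \eqref{exact} there are $d_e\in K$ with $c_e-\dd(d_e)\in\fm^{j+1}K$. Then
\[
\dd\Bigl(a-\sum d_ee\Bigr)=\sum\bigl(c_e-\dd(d_e)\bigr)e+\sum\pm d_e\dd(e)\in\fm^{j+1}\cA .
\]
Replace $a$ by $a-\sum d_ee$; this is a triangular change of basis. By minimality we can start with $j=1$, and after $t-1$ such steps we have $\dd(a)\in\fm^t\cA$.
\end{proof}

\section{Generation by cycles with trivial products}\label{sec-main}

We now prove the main result and read off the two theorems of \cite{C}.

\begin{theorem}\label{main}
Let $(R,\fm,k)$ be a local ring and let $s,b$ be integers with $1\le s-b<v(R)$. If some set $S$ of cycles in $\fm K$ satisfies $\cC_{s,b}$, then the map $\nu_{s,b}\colon\Tor^R_*(\fm^s,k)\to\Tor^R_*(\fm^b,k)$ is zero.
\end{theorem}

The proof takes place in the following complex.

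\begin{chunk}\label{words}
\textit{Adjunction of words.}
Let $F$ be a DG algebra containing $K$; we will take $F=\cA$ or $F=K$. Let $S$ be a set of cycles in $\fm K$ with $zz'=0$ for all $z,z'\in S$. For each $z\in S$ take a letter $y_z$ of degree $|z|+1$. Let $X(F)$ be the free graded $F$-module on all words $w$ in these noncommuting letters, including the empty word $1$, and set
\[
\dd(1)=0,\qquad \dd(y_zw)=zw,\qquad
\dd(fw)=\dd(f)w+(-1)^{|f|}f\dd(w)\quad\text{for } f\in F .
\]
We have $\dd^2(y_z)=\dd(z)=0$ and $\dd^2(y_zy_{z'}w)=\pm zz'w=0$. Hence $X(F)$ is a DG $F$-module, and it contains $F=F\cdot1$ as a subcomplex.
\end{chunk}

\begin{proposition}\label{leading}
Assume that $b<s$, that $S$ satisfies $\cC_{s,b}$, and that $F$ has a $K$-basis $E$ with $\dd(E)\subseteq\fm^{s-b}F$. Then $X=X(F)$ satisfies $Z(\fm^sX)\subseteq\dd(\fm^bX)$.
\end{proposition}

\begin{proof}
The products $ew$, with $e\in E$ and $w$ a word, form a $K$-basis of $X$. Give $ew$ the weight $2|e|+\operatorname{length}(w)$, and let $X^j$ be the $K$-span of the basis elements of weight at most $j$. The element $\dd(e)$ involves only elements of $E$ of degree less than $|e|$, and $S\subseteq\fm K$. So if $ew$ has weight $j$ and $z\in S$, then
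\begin{equation}\label{lower}
\dd(ew)\in\fm X^{j-1}
\qquad\text{and}\qquad
\dd(e)y_zw\in\fm^{s-b}X^{j-1}.
\end{equation}
In particular, each $X^j$ is a subcomplex.

We show by induction on $j$ that every cycle $x\in\fm^sX^j$ lies in $\dd(\fm^bX)$, starting from $X^{-1}=0$. Write
\[
x=\sum c_{e,w}\,ew+x'\qquad\text{with } c_{e,w}\in\fm^sK \text{ and } x'\in\fm^sX^{j-1},
\]
where $ew$ runs over the basis elements of weight $j$. Reading $\dd(x)=0$ modulo $X^{j-1}$ shows that each $c_{e,w}$ is a cycle. By $\cC_{s,b}$, the element $x-x'$ is thus a sum of terms $\dd(c)ew$ and $uzew$, with $c\in\fm^{s-1}K$, $u\in Z(\fm^bK)$, $z\in S$ and $ew$ of weight $j$. The Leibniz rule gives
\begin{align*}
\dd(c)ew&=\dd(cew)\pm c\,\dd(ew),\\
uzew&=\pm\dd(uey_zw)\pm u\,\dd(e)y_zw .
\end{align*}
In each line the first term on the right is in $\dd(\fm^bX)$, and the second is in $\fm^sX^{j-1}$ by \eqref{lower}. Hence $x$ is congruent modulo $\dd(\fm^bX)$ to an element of $\fm^sX^{j-1}$. That element is again a cycle, so the induction hypothesis applies to it.
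\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
The complex $X=X(\cA)$ is a non-negative complex of free $R$-modules with $X_0=R$ and $\HH_0(X)=k$. By the comparison theorem there is an $R$-linear chain map $\rho\colon X\to\cA$ lifting the identity of $k$, and there is an $R$-linear homotopy $h$ on $\cA$ with $\operatorname{id}_{\cA}=\rho|_{\cA}+\dd h+h\dd$.

Let $x\in Z(\fm^s\cA)$. By Lemma \ref{basis} with $t=s-b$, Proposition \ref{leading} applies to $F=\cA$, so $x=\dd(\xi)$ for some $\xi\in\fm^bX$. Then
\[
x=\rho(x)+\dd h(x)=\dd\bigl(\rho(\xi)+h(x)\bigr)\in\dd(\fm^b\cA). \qedhere
\]
\end{proof}

The first corollary is \cite[Theorem 3.1]{C}. Its hypothesis on $S$ is called $\mathcal Z_{t,b,s}$ there.

\begin{corollary}\label{cor-set}
Assume $\fm^{s+1}=0$, $s-t\le b\le s-1$ and $v(R)\ge t+1\ge2$. Let $S\subseteq Z(\fm^tK)$ be a finite set with $zz'=0$ for all $z,z'\in S$. If each element of $\fm^sK$ is congruent modulo $\dd(\fm^{s-1}K)$ to a sum $\sum z_iu_i$ with $z_i\in S$ and $u_i\in Z(\fm^bK)$, then $\nu_{s,b}=0$.
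\end{corollary}

\begin{proof}
The set $S$ lies in $\fm K$ and satisfies $\cC_{s,b}$, and $1\le s-b\le t<v(R)$.
\end{proof}

For a cycle $l\in K$ of odd degree, let $\cB=K\langle y\mid\dd(y)=l\rangle$ be the extension by a divided powers variable. It has the $K$-basis $\{y^{(q)}\}_{q\ge0}$, with $y^{(0)}=1$ and $\dd(y^{(q)})=ly^{(q-1)}$. Part (1) below is \cite[Theorem 4.2]{C}, and part (2) for $|l|=1$ is \cite[Corollary 4.4(1)]{C}.

\begin{corollary}\label{cor-one}
Let $t\ge2$ and let $l\in K$ be a cycle of odd degree such that
\[
Z(\fm^tK)\subseteq\dd(\fm^{t-1}K)+Z(\fm^{t-1}K)\,l .
\]
Then the following hold.
\begin{enumerate}
\item The map $\HH(\fm^t\cB)\to\HH(\fm^{t-1}\cB)$ is zero.
\item The map $\nu_{t,t-1}$ is zero.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $l^2=0$ because $|l|$ is odd, and $l\in\fm K$ by \ref{order}. So $S=\{l\}$ satisfies $\cC_{t,t-1}$, and (2) is a case of Theorem \ref{main}. Sending the word of length $q$ to $y^{(q)}$ identifies the complex $X(K)$ with $\cB$. Hence (1) is Proposition \ref{leading} with $F=K$ and $E=\{1\}$.
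\end{proof}

The applications in \cite{C} to Golod homomorphisms, Poincar\'e series and stretched rings use the arguments replaced here only through these two corollaries, and we do not repeat them.

\section{Koszul algebras}\label{sec-graded}

In this section $R=Q/I$, where $Q$ is a standard graded polynomial ring in $n$ variables over $k$ and $I\subseteq Q_{\geqslant2}$ is homogeneous, and $\fm=R_{\geqslant1}$. Localization at $\fm$ preserves $\cC_{s,b}$ and does not change the Tor modules below, so the results of Section \ref{sec-main} apply.

Write $\HH_{i,j}$ for the component of $\HH(K)$ of homological degree $i$ and internal degree $j$. The \emph{nonlinear strands} consist of the $\HH_{i,j}$ with $j-i\ge2$. The algebra $R$ is \emph{Koszul} if each $\Tor_i^R(k,k)$ is concentrated in degree $i$. It is \emph{absolutely Koszul} if every finitely generated graded $R$-module has finite linearity defect in the sense of \cite{HI}. For this last property we use, as \cite{C} does, a result of Herzog and Iyengar.

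\begin{chunk}\label{HI}
\cite[Proposition 5.8, Theorem 5.9]{HI}
If $R=P/J$, where $P$ is a standard graded complete intersection of quadrics and each $\Tor_i^P(J,k)$ is concentrated in degree $i+2$, then $R$ is absolutely Koszul.
\end{chunk}

The next statement contains both parts of \cite[Theorem 6.1]{C}.

\begin{theorem}\label{graded}
Let $S$ be a set of cycles of $K$ whose coefficients are linear forms, with $zz'=0$ for all $z,z'\in S$. If the nonlinear strands lie in the ideal of $\HH(K)$ generated by the classes of $S$, then $R$ is Koszul. If moreover $S=\{l\}$ with $|l|=1$, then $R$ is absolutely Koszul.
\end{theorem}

\begin{proof}
A cycle with coefficients of degree $d\ge2$ can be written $\dd(c)+\sum u_zz$, where the $u_z$ are cycles and $c$ and the $u_z$ have coefficients of degree $d-1$. Thus $\cC_{2,1}$ holds, and $\nu_{2,1}=0$ by Theorem \ref{main}. The sequence $0\to\fm^2\to\fm\to k(-1)^n\to0$ then gives embeddings
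\[
\Tor_{i+1}^R(k,k)\cong\Tor_i^R(\fm,k)\hookrightarrow\Tor_i^R(k,k)(-1)^n ,
\]
and induction on $i$ shows that $R$ is Koszul.

Now let $S=\{l\}$ with $|l|=1$. The case $I=0$ is clear, so let $I\ne0$. We may assume $[l]\ne0$, since otherwise the nonlinear strands vanish and any nonzero class in $\HH_1(K)=\HH_{1,2}$ can take its place. Lift $l$ to an element $L$ with linear coefficients in the Koszul complex of $Q$. Then $f=\dd(L)$ is a nonzero quadric in $I$. Set $P=Q/(f)$ and $J=I/(f)$.

By \cite[Theorem 4]{Tate}, adjoining to the Koszul complex of $P$ a variable that kills the image of $L$ gives a free resolution of $k$ over $P$. This resolution is linear, and its tensor product with $R$ is $\cB$. So Corollary \ref{cor-one}(1) says that $\Tor^P_*(\fm^2,k)\to\Tor^P_*(\fm,k)$ is zero. As above, $\Tor_i^P(\fm,k)$ embeds in $\Tor_i^P(k,k)(-1)^n$, and is therefore concentrated in degree $i+1$. The exact sequence
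\[
\Tor_{i+1}^P(\fm,k)\to\Tor_i^P(J,k)\to\Tor_i^P(P_{\geqslant1},k)
\]
shows that $\Tor_i^P(J,k)$ vanishes in degrees above $i+2$. It vanishes in degrees below $i+2$ because $J\subseteq P_{\geqslant2}$. Now apply \ref{HI}.
\end{proof}

\section{Examples}

We close with two comments on the hypotheses of Theorem \ref{graded}.

\begin{chunk}
The theorem covers rings that satisfy neither hypothesis of \cite[Theorem 6.1]{C}. Take $R=A\otimes_kB$ with
\[
A=k[x,y]/(x,y)^2\qquad\text{and}\qquad B=k[u,v]/(u^2,uv).
\]
The Koszul homology algebras $\HH^A$ and $\HH^B$ have ranks $1,3,2$ and $1,2,1$, and they have no nonlinear strands. Hence the nonlinear part of $\HH(K)=\HH^A\otimes_k\HH^B$ is $\HH^A_{\geqslant1}\otimes_k\HH^B_{\geqslant1}$, and one can take for $S$ the cycles of positive degree in the Koszul complex of $A$. However, $R_3\ne0$. Also, no single class in $\HH_{1,2}$ generates the nonlinear strands, because $\HH_{2,4}$ has rank $6$ and $\HH_{1,2}$ has rank $5$.
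\end{chunk}

\begin{chunk}
The condition $zz'=0$ cannot be dropped. An algebra from a list of Roos, examined in \cite[Section 7]{C}, is not Koszul, although its Koszul homology is generated by classes of cycles with linear coefficients.
\end{chunk}

\end{document}
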